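\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\DC}{{\mathcal D}}
\newcommand{\IC}{{\mathcal I}}
\newcommand{\Ff}{{\mathfrak F}}
\newcommand{\vt}{\vartheta}
\newcommand{\dr}{{\mathrm d}}
\newcommand{\rr}{{\mathrm r}}
\newcommand{\sr}{{\mathrm s}}
\newcommand{\phg}{{\mathrm{phg}}}
\newcommand{\conesupp}{\operatorname{cone\,supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Composition of Fourier integral operators]
{Composing Fourier integral operators\\ by Plancherel's theorem}
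\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Safarov's formulae for the principal symbols of a composition of Fourier integral operators. The composition is computed by Plancherel's theorem, and the Kashiwara index is read off from the Hessians of two generating functions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed smooth manifold of dimension $n$. We consider Fourier integral operators (FIOs) which act on half-densities on $M$ and are associated with homogeneous canonical transformations.

Laptev, Safarov and Vassiliev \cite{LSV} (see also \cite{SV}) wrote the kernel of such an operator as one oscillatory integral with a complex phase. This leads to scalar principal symbols. Continuing \cite{JSS}, Safarov \cite[Theorem 4.1]{Sa} proved that the scalar symbol of $V_2^*V_1$ is the product of the symbol of $V_1$, the conjugate symbol of $V_2$, and a power of $i$ given by a modified Kashiwara index.

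His proof, the only one known to us, starts from a $3n$-fold integral and removes $2n$ variables by stationary phase. The critical point is an implicit function, and the derivatives of the new phase are found by implicit differentiation and the symplectic identities. The proof also relies on three results quoted from \cite{LSV}: the freedom to change the phase function, the invariance of the singular symbol, and the invariance of the index function.

Our aim is to show that this computation can be avoided. In suitable coordinates $z$ on the intermediate copy of $M$, the Fourier transforms of the two kernels with respect to $z$ are symbols multiplied by $e^{-iS_1(y,\zeta)}$ and $e^{-iS_2(x,\zeta)}$, where $S_1$, $S_2$ are generating functions. By Plancherel's theorem, $V_2^*V_1$ has the phase $S_2-S_1$, and its amplitude is a pointwise product. The three Hessians in $\zeta$ are $A_1$, $A_2$ and $A_2-A_1$, and their inertia indices add up to the modified Kashiwara index.

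Stationary phase is used only once, to find the Fourier transform of a single kernel. The same calculation gives the three results of \cite{LSV}, so we do not have to quote them. Nothing is assumed from \cite{Sa} or \cite{LSV} except definitions, and no composition theorem for FIOs is used. The general facts which we take from \cite{H} are stated in Sections \ref{s:def} and \ref{s:fio}.

The ingredients are not new. Describing an oscillatory integral by its Fourier transform is H\"ormander's method \cite[Proposition 25.1.5]{H}; for the present phase functions the leading term is in \cite[Lemma 1.18]{LSV}. Generating functions in well-chosen coordinates appear in \cite[Section 25.3]{H}. When the two transformations coincide, composing through the Fourier transform is the familiar route to $L^2$ estimates and to Egorov's theorem (see, for example, \cite[Section 2]{CJT}). The choice of coordinates suited to both transformations and formula \eqref{kashiwara} come from \cite{Sa}, and $S_2-S_1$ is the phase obtained there, written in other variables. Our contribution is the shorter argument.

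Sections \ref{s:def} and \ref{s:transform} contain the linear algebra and geometry. Section \ref{s:fio} introduces FIOs and computes the Fourier transform of a kernel. The theorem is stated and proved in Section \ref{s:calculus}, where we also correct a factor in two corollaries of \cite{Sa}.

\section{Notation and definitions}\label{s:def}

The zero section is always removed from $T^*M$, and $i^t$ means $e^{i\pi t/2}$. We write $\kappa_\pm(A)$ for the numbers of positive and negative eigenvalues of a real symmetric matrix $A$.

Let $C$ be a complex symmetric matrix with $\re C\ge0$. Then ${\det}_+C$ is the product of its nonzero eigenvalues, and $\arg{\det}_+C$ is the sum of their arguments, taken in $[-\frac\pi2,\frac\pi2]$. This argument is continuous on matrices with a fixed kernel, is invariant under real congruence, and equals $\frac\pi2\sgn A$ if $C=iA$ with $A$ real (cf.\ \cite[Section 3.4]{H}). We drop the subscript when $C$ is invertible, and use the same argument to define $(\det C)^{-1/2}$.

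Let $V_\vt\subset T_\vt T^*M$ be the vertical subspace and $\omega=\dr x\wedge\dr\xi$. For Lagrangian subspaces $L_1,L_2\subset T_\vt T^*M$, consider the quadratic form
$$
Q=\omega(\theta_1,\theta)+\omega(\theta,\theta_2)+\omega(\theta_2,\theta_1)
\quad\text{on }L_1\oplus V_\vt\oplus L_2 .
$$
The \emph{modified Kashiwara index} $\varkappa(L_1,L_2)$ is
$$
\tfrac12\bigl(\sgn Q+n+\dim(L_1\cap V_\vt)-\dim(L_2\cap V_\vt)-\dim(L_1\cap L_2)\bigr).
$$
If $L_j=\{(A_jv,v)\mid v\in\R^n\}$ in coordinates $(x,\xi)$, then
\begin{equation}\label{kashiwara}
\varkappa(L_1,L_2)=\kappa_-(A_1-A_2)-\kappa_-(A_1)+\kappa_-(A_2).
\end{equation}
Indeed, let the $\xi$-components of $\theta_1,\theta,\theta_2$ be $b+c$, $a+c$, $a+b$. Then
$$
Q=-(A_1-A_2)b\cdot b+A_1c\cdot c-A_2a\cdot a .
$$
The other terms add up to $\rank(A_1-A_2)-\rank A_1+\rank A_2$, and $\rank-\sgn=2\kappa_-$.

\section{Canonical transformations}\label{s:transform}

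\subsection{Generating functions}\label{s:generating}

A \emph{homogeneous canonical transformation} is a diffeomorphism $\Phi:(y,\eta)\mapsto(x^\star,\xi^\star)$ of an open cone $\DC(\Phi)\subset T^*M$ onto another one, which commutes with dilations and satisfies $\xi^\star\cdot\dr x^\star=\eta\cdot\dr y$. The matrix $(x^\star_\eta)^T\xi^\star_\eta$ is then symmetric. It follows that
\begin{equation}\label{positive}
\det(\xi^\star_\eta-Bx^\star_\eta)\ne0\quad\text{if }B=B^T\text{ and }\im B>0 .
\end{equation}
For if $\xi^\star_\eta v=Bu$ with $u=x^\star_\eta v$, then $\bar u\cdot Bu$ is real. Hence $u=0$ and $\xi^\star_\eta v=0$, so $v=0$.

Call coordinates $x$ \emph{adapted} to $\Phi$ at $\vt$ if $\det\xi^\star_\eta(\vt)\ne0$. To find them, start with any coordinates in which $\Phi(\vt)=(0,\xi_0)$, and pass to $x+\frac t2|x|^2\xi_0/|\xi_0|^2$. This replaces $\xi^\star_\eta(\vt)$ by $\xi^\star_\eta-tx^\star_\eta$. The determinant of the latter is a polynomial in $t$, nonzero at $t=i$ by \eqref{positive}. So all but finitely many real $t$ will do. In particular, if $\Phi_1(\vt_1)=\Phi_2(\vt_2)$, the same coordinates can be adapted to both transformations.

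In adapted coordinates, $(y,\xi^\star)$ is a coordinate system on a small conic neighbourhood of $\vt$, which we call an \emph{adapted cone}. We identify functions on this cone with functions of $(y,\xi)$, where $\xi=\xi^\star$. Put
$$
S(y,\xi)=x^\star\cdot\xi,\qquad A=S_{\xi\xi},\qquad J=|\det S_{y\xi}| .
$$
Since $\dr S=x^\star\cdot\dr\xi+\eta\cdot\dr y$, we have
\begin{equation}\label{generating}
\Phi(y,S_y)=(S_\xi,\xi),\qquad \dr\Phi(V_{(y,\eta)})=\{(Av,v)\mid v\in\R^n\},
\end{equation}
and $\dr\eta=J\,\dr\xi$ on each fibre, with $J>0$.

\subsection{Phase functions}

A \emph{phase function} on an open cone $\Gamma\subset\DC(\Phi)$ is a smooth function $\varphi(x;y,\eta)$, defined in a conic neighbourhood of $\{x=x^\star\}$ in $M\times\Gamma$ and homogeneous of degree one in $\eta$, such that $\im\varphi\ge0$ and
\begin{equation}\label{phase}
\varphi=0,\qquad\varphi_x=\xi^\star,\qquad\det\varphi_{x\eta}\ne0\qquad\text{at }x=x^\star .
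\end{equation}
Differentiating the first two relations, we find that at $x=x^\star$ one has $\varphi_\eta=0$, $\varphi_y=-\eta$ and
\begin{equation}\label{second}
\varphi_{x\eta}=\xi^\star_\eta-\varphi_{xx}x^\star_\eta,\qquad
\varphi_{\eta\eta}=-(x^\star_\eta)^T\varphi_{x\eta}.
\end{equation}

The phase functions defined on all of $M\times\DC(\Phi)$ form the class $\Ff_\Phi$. It is not empty. Fix a Riemannian metric, let $v=\exp_{x^\star}^{-1}x$, and cut off $\xi^\star\cdot v+i|\eta||v|^2$ to small $v$. The result satisfies \eqref{phase} by \eqref{positive} and \eqref{second}.

\subsection{Maslov index}

With all derivatives taken at $x=x^\star$, set
$$
\Theta^\rr_\varphi=\frac1{2\pi}\arg{\det}^2\varphi_{x\eta},\qquad
\Theta^\sr_\varphi=\frac1\pi\arg{\det}_+(\varphi_{\eta\eta}/i)-\frac12\rank x^\star_\eta ,
$$
and $\Theta_\Phi=\Theta^\rr_\varphi-\Theta^\sr_\varphi$. These functions do not depend on coordinates. A \emph{branch} of the multi-valued function $\Theta_\Phi$, on an open set or along a path, is obtained by choosing $\Theta^\rr_\varphi$ continuously. Two branches differ by a locally constant integer. By \eqref{second}, $\rank\varphi_{\eta\eta}=\rank x^\star_\eta$, so
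\begin{equation}\label{real}
\text{for real $\varphi$,\quad $-\Theta^\sr_\varphi=\kappa_+(\varphi_{\eta\eta})$ is a branch of $\Theta_\Phi$.}
\end{equation}

\begin{lemma}\label{l:hessian}
Let $\varphi$ be a phase function on an adapted cone, written in the variables $x$, $y$ and $\theta=\xi^\star$. Let $H$ be its Hessian in $(x,\theta)$ at $x=x^\star$. Then $\det(H/i)=\det\varphi_{x\theta}\ne0$, and the smooth function $\mu_\varphi=\pi^{-1}\arg\det(H/i)$ satisfies
$$
\mu_\varphi=\Theta^\sr_\varphi+\kappa_-(A).
$$
\end{lemma}

\begin{proof}
Put $B=\varphi_{xx}$, so that $\im B\ge0$. Since $x^\star_\theta=A$, \eqref{second} gives
$$
H=\begin{pmatrix}B&I-BA\\ I-AB&-A(I-BA)\end{pmatrix}.
$$
Adding the first block column, multiplied by $A$, to the second shows that $\det(H/i)=\det(I-BA)$. The matrix $C=\varphi_{\theta\theta}/i=iA(I-BA)$ has the same kernel as $A$. In a basis diagonalizing $A$ we see that
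$$
{\det}_+C={\det}_+(iA)\,\det(I-BA).
$$

Now deform $B$ to $0$ along the path $(1-t)(B+itI)$, $0\le t\le1$. The matrices $H/i$ and $C$ keep nonnegative real parts, and $I-BA$ stays invertible by \eqref{positive}. So $\arg{\det}_+C-\arg\det(H/i)$ is continuous along the path and constant modulo $2\pi$, hence constant. At $B=0$ it equals $\frac\pi2\sgn A$, because $H$ is then real with signature zero. Thus $\Theta^\sr_\varphi=\mu_\varphi+\frac12(\sgn A-\rank A)=\mu_\varphi-\kappa_-(A)$.
\end{proof}

By the lemma, $\mu_\varphi$ is a branch of $\Theta^\rr_\varphi$. Therefore
\begin{equation}\label{branch}
\text{on an adapted cone,\quad $\kappa_-(A)$ is a branch of $\Theta_\Phi$.}
\end{equation}
In particular, $\Theta_\Phi$ is integer-valued and does not depend on $\varphi$. We denote by $\Theta_{\Phi,\vt}$ the branch which vanishes at $\vt$, continued along a path starting at $\vt$.

\section{Fourier integral operators}\label{s:fio}

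\subsection{Definition and principal symbols}

For a classical symbol $q\in S^m_\phg$, let $q_m$ be its leading term and $\conesupp q$ the closure of the union of the supports of its homogeneous terms. After a change of order $-\infty$, we may assume that $q$ vanishes outside $\conesupp q$ and for small $\eta$.

Let $\varphi$ be a phase function. A symbol $q(x;y,\eta)\in S^m_\phg$ is an \emph{amplitude} if it is supported in a cone with compact base on which $\varphi$ is defined, $\varphi_x\ne0$, $\det\varphi_{x\eta}\ne0$, and $\varphi_\eta$ vanishes only at $x=x^\star$. By \eqref{phase}, the conditions on $\varphi$ hold close to $x=x^\star$. We put
$$
\IC_\varphi(q)(x,y)=(2\pi)^{-n}\int e^{i\varphi}\,q\,|\det\varphi_{x\eta}|^{1/2}\,\dr\eta ,
$$
which is a half-density in $x$ and $y$, and
$$
s_\varphi(q)=i^{-\Theta^\sr_\varphi}\,q_m|_{x=x^\star},\qquad
K(q)=\{(y,\eta)\mid(x^\star;y,\eta)\in\conesupp q\}.
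$$

An operator $V$ is a \emph{FIO of order $m$ associated with $\Phi$} if its kernel equals $\IC_\varphi(p\varsigma)$ modulo $C^\infty$. Here $\varphi\in\Ff_\Phi$, the symbol $p(y,\eta)\in S^m_\phg$ has $\conesupp p\subset\DC(\Phi)$, and $\varsigma$ is a cut-off to a small neighbourhood of $\{x=x^\star\}$, equal to $1$ in a smaller one and homogeneous of degree zero for large $\eta$. The \emph{conic support} and the \emph{singular} and \emph{classical principal symbols} of $V$ are
$$
\conesupp V=\conesupp p,\qquad s_V=i^{-\Theta^\sr_\varphi}p_m,\qquad
\sigma_{V,\vt}=i^{-\Theta_{\Phi,\vt}}s_V .
$$
They depend only on $V$ (see Remark \ref{r:unique}).

We use two standard facts.

\smallskip
\noindent\textbf{(W)} \cite[Theorems 8.1.9, 8.2.13, 8.2.14]{H}. The wave front set of $\IC_\varphi(q)$ consists of points $(x,y;\varphi_x,\varphi_y)$ with $\varphi_\eta=0$ and $(x;y,\eta)\in\conesupp q$. Wave front relations without zero covectors compose when the operators are composed. In our case the points are $(x^\star,y;\xi^\star,-\eta)$ with $(y,\eta)\in K(q)$. Hence cutting off $q$ away from $x=x^\star$ changes $\IC_\varphi(q)$ by a smooth kernel, and smooth kernels can be ignored in compositions. Also, $V_2^*V_1$ is smoothing if $\Phi_1(\conesupp V_1)$ and $\Phi_2(\conesupp V_2)$ are disjoint.

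\smallskip
\noindent\textbf{(S)} \cite[Theorems 7.7.1, 7.7.5]{H}. Let $u\in C_0^\infty(\R^{2n})$ and let $f$ be smooth with $\im f\ge0$. If $f$ has no critical point in $\supp u$, then $\int e^{i\lambda f}u=O(\lambda^{-\infty})$ as $\lambda\to+\infty$. If it has just one, $w$, with $f(w)$ real and with invertible Hessian $H$, then
$$
(\lambda/2\pi)^n\int e^{i\lambda f}u\ \sim\ e^{i\lambda f(w)}\det(H/i)^{-1/2}\sum_{j\ge0}\lambda^{-j}(L_ju)(w),
$$
where the $L_j$ are differential operators and $L_0=1$. Both statements are locally uniform in smooth parameters.

\subsection{Fourier transform of the kernel}

\begin{lemma}\label{l:fourier}
Let $\varphi$ be a phase function on an adapted cone, and let $q$ be an amplitude of order $m$ supported in the coordinate patch. Then, modulo a function decreasing rapidly in $\xi$ with all its derivatives,
$$
\int e^{-ix\cdot\xi}\,\IC_\varphi(q)(x,y)\,\dr x=e^{-iS(y,\xi)}J^{1/2}a(y,\xi),
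$$
where $a\in S^m_\phg$ is supported in $K(q)$ and
\begin{equation}\label{leading}
a_m=i^{-\mu_\varphi}q_m|_{x=x^\star}=i^{-\kappa_-(A)}s_\varphi(q).
\end{equation}
\end{lemma}

\begin{proof}
In the variable $\theta=\xi^\star(y,\eta)$ the left-hand side is
$$
(2\pi)^{-n}\iint e^{i(\varphi-x\cdot\xi)}\,q\,|\det\varphi_{x\theta}|^{1/2}J^{1/2}\,\dr x\,\dr\theta .
$$
On $\supp q$ the length of $\varphi_x$ is comparable to $|\theta|$. So where $|\theta|/|\xi|$ is very small or very large we have $|\varphi_x-\xi|\ge c(|\theta|+|\xi|)$. Integration by parts in $x$ shows that this region makes a rapidly decreasing contribution.

In the remaining region, rescale $\theta$ by $\lambda=|\xi|$ and apply (S). The equations $\varphi_\theta=0$, $\varphi_x=\xi$ can only hold at $x=x^\star$, $\theta=\xi$. There the phase equals $-S(y,\xi)$, and its Hessian is the matrix $H$ of Lemma \ref{l:hessian}. We obtain $e^{-iS}J^{1/2}$ times an expansion in homogeneous terms supported in $K(q)$. Its leading term is $q_m|\det\varphi_{x\theta}|^{1/2}\det(H/i)^{-1/2}$, which is \eqref{leading} by Lemma \ref{l:hessian}. All derivatives of the Fourier transform grow at most polynomially, so the expansion may be differentiated \cite[Proposition 18.1.4]{H}.
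\end{proof}

\begin{corollary}\label{c:change}
Let $\psi$ be a phase function on an open cone in $\DC(\Phi)$, and let $q$ be an amplitude of order $m$. Then $\IC_\psi(q)$ is the kernel of a FIO $V$ of order $m$, which can be written with any prescribed $\varphi\in\Ff_\Phi$. Moreover, $\conesupp V\subset K(q)$ and $s_V=s_\psi(q)$.
\end{corollary}

\begin{proof}
By a partition of unity and (W), we may assume that Lemma \ref{l:fourier} applies to $\IC_\psi(q)$. Let $a$ be the resulting symbol, and put $p_m=i^{\mu_\varphi}a_m$. By \eqref{leading}, subtracting $\IC_\varphi(p_m\varsigma)$, cut off near $\eta=0$, lowers the order of $a$ by one and keeps its support in $K(q)$. Repeat this, and let $p$ be an asymptotic sum of the terms found. Then $\IC_\psi(q)-\IC_\varphi(p\varsigma)$ has a rapidly decreasing Fourier transform, so it is smooth. By \eqref{leading}, $s_\varphi(p\varsigma)=i^{\kappa_-(A)}a_m=s_\psi(q)$.
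\end{proof}

\begin{remark}\label{r:unique}
This also shows that $s_V$ and $\conesupp V$ are well defined. By Corollary \ref{c:change} and induction on the order, it is enough to check that $p_m=0$ when $\IC_\varphi(p\varsigma)$ is smooth. Let $\Phi(\vt)=(x_0,\xi_0)$. Multiply the kernel by a cut-off with small support, equal to $1$ near $x_0$, and take its Fourier transform in the direction $\xi_0$, with $y$ at the base point of $\vt$. The part of $p$ supported away from $\vt$ produces no critical point. Lemma \ref{l:fourier} applies to the rest and gives $p_m(\vt)=0$.
\end{remark}

\section{Symbolic calculus}\label{s:calculus}

\subsection{Main theorem and corollaries}

The following is \cite[Theorem 4.1]{Sa}. It is assumed there that the image of $\Phi_1$ lies in that of $\Phi_2$. We do not need this, and take compositions of maps on their natural domains.

\begin{theorem}\label{t:main}
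For $j=1,2$, let $V_j$ be a FIO of order $m_j$ associated with $\Phi_j$. Put $\Phi=\Phi_2^{-1}\circ\Phi_1$ and
$$
k(\vt)=\varkappa\bigl(\dr\Phi_1(V_\vt),\dr\Phi_2(V_{\Phi(\vt)})\bigr),\qquad\vt\in\DC(\Phi).
$$
Then
\begin{enumerate}
\item $V_2^*V_1$ is a FIO of order $m_1+m_2$ associated with $\Phi$, and
$$\conesupp(V_2^*V_1)\subset\conesupp V_1\cap\Phi^{-1}(\conesupp V_2);$$
\item $s_{V_2^*V_1}(\vt)=i^{k(\vt)}\,s_{V_1}(\vt)\,\overline{s_{V_2}(\Phi(\vt))}$ for all $\vt\in\DC(\Phi)$;
\item $\sigma_{V_2^*V_1,\vt}(y,\eta)=i^{k(\vt)}\,\sigma_{V_1,\vt}(y,\eta)\,\overline{\sigma_{V_2,\Phi(\vt)}(\Phi(y,\eta))}$.
\end{enumerate}
In {\rm(3)} the branches are continued along any path in $\DC(\Phi)$ from $\vt$ to $(y,\eta)$ and, for $V_2$, along its image under $\Phi$.
\end{theorem}

We prove the theorem in Subsection \ref{s:proof}. The identity operator is a FIO with $s_I=1$, and \eqref{kashiwara} equals $\rank A_2$ when $A_1=0$. So the case $V_1=I$ gives

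\begin{corollary}\label{c:adjoint}
If $V$ is a FIO associated with $\Phi$, then $V^*$ is a FIO of the same order associated with $\Phi^{-1}$. With $\rho_\Phi=\rank x^\star_\eta$,
$$
s_{V^*}\circ\Phi=i^{\rho_\Phi}\,\overline{s_V},\qquad
\sigma_{V^*,\Phi(\vt)}\circ\Phi=i^{\rho_\Phi(\vt)}\,\overline{\sigma_{V,\vt}} .
$$
\end{corollary}

Writing $V_2V_1=(V_2^*)^*V_1$, we then get

\begin{corollary}\label{c:product}
The product $V_2V_1$ is a FIO of order $m_1+m_2$ associated with $\Phi=\Phi_2\circ\Phi_1$, and
$$
s_{V_2V_1}=i^{\,l}\,s_{V_1}\,(s_{V_2}\circ\Phi_1),\qquad
\sigma_{V_2V_1,\vt}=i^{\,l(\vt)}\,\sigma_{V_1,\vt}\,(\sigma_{V_2,\Phi_1(\vt)}\circ\Phi_1),
$$
where $l(\vt)=\varkappa\bigl(\dr\Phi_1(V_\vt),\dr\Phi_2^{-1}(V_{\Phi(\vt)})\bigr)-\rho_{\Phi_2}(\Phi_1(\vt))$.
\end{corollary}

\begin{remark}
The rank terms are absent from Corollaries 4.2 and 4.3 in the arXiv version of \cite{Sa}, but they are needed. On a flat torus, $e^{-it\sqrt{-\Delta}}$ has the phase $(x-y)\cdot\eta-t|\eta|$ and $p=1$. By \eqref{real}, its singular symbol is $1$ for $t>0$ and $i^{n-1}$ for $t<0$, while taking the adjoint changes the sign of $t$.
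\end{remark}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsubsection*{Step 1. Localization}

By Corollary \ref{c:change}, a finite sum of FIOs associated with $\Phi$ is again one, and singular symbols add. So in proving (1) and (2) we may assume that $\conesupp V_1$ lies in a small conic neighbourhood $\Gamma_1$ of a point $\vt_0\in\DC(\Phi_1)$.

If $\vt_0\notin\DC(\Phi)$, take $\Gamma_1$ so small that $\Phi_1(\Gamma_1)$ misses the closed cone $\Phi_2(\conesupp V_2)$. Then $V_2^*V_1$ is smoothing by (W), and both sides of (2) vanish.

Otherwise, choose coordinates $z$ adapted to $\Phi_1$ at $\vt_0$ and to $\Phi_2$ at $\Phi(\vt_0)$, as in Subsection \ref{s:generating}. Take $\Gamma_1\subset\DC(\Phi)$ so small that $\Gamma_1$ and $\Gamma_2=\Phi(\Gamma_1)$ are adapted cones. Let $S_1(y,\zeta)$ and $S_2(x,\zeta)$ be the generating functions, with the corresponding $A_j$ and $J_j$. By (W), we may multiply the amplitude of $V_2$ by a cut-off supported in $\Gamma_2$ and equal to $1$ near $\Phi(\conesupp V_1)$. We may also assume that both kernels are supported in the patch of $z$.

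\subsubsection*{Step 2. Plancherel's theorem}

By Lemma \ref{l:fourier}, the Fourier transform in $z$ of the kernel of $V_j$ is $e^{-iS_j}J_j^{1/2}a_j$, up to a rapidly decreasing term. Here $a_j\in S^{m_j}_\phg$ is supported in $\conesupp V_j$ and has the leading term $i^{-\kappa_-(A_j)}s_{V_j}$. For smooth $u$ and $v$,
$$
(V_2^*V_1u,v)=(2\pi)^{-n}\int\widehat{V_1u}(\zeta)\,\overline{\widehat{V_2v}(\zeta)}\,\dr\zeta .
$$
Hence, modulo $C^\infty$, the kernel of $V_2^*V_1$ is the oscillatory integral
\begin{equation}\label{kernel}
(2\pi)^{-n}\int e^{i\psi}\,a_1(y,\zeta)\,\overline{a_2(x,\zeta)}\,(J_1J_2)^{1/2}\,\dr\zeta,
\end{equation}
where $\psi=S_2(x,\zeta)-S_1(y,\zeta)$.

Regard $\psi$ as a function of $(x;y,\eta)$, where $\eta=\partial_yS_1(y,\zeta)$. By \eqref{generating},
$$
\Phi_1(y,\eta)=(\partial_\zeta S_1,\zeta),\qquad\Phi_2(x,\psi_x)=(\partial_\zeta S_2,\zeta).
$$
Thus $\psi_x\ne0$, and $\psi_\zeta=0$ exactly when $(x,\psi_x)=\Phi(y,\eta)$. Since $(x,\zeta)$ are coordinates on $\Gamma_2$, this happens exactly when $x=x^\star$. At such points $\psi=\zeta\cdot\psi_\zeta=0$ by Euler's identity. Finally, $|\det\psi_{x\eta}|=J_2/J_1\ne0$ and $\dr\eta=J_1\,\dr\zeta$.

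So $\psi$ is a real phase function for $\Phi$ on $\Gamma_1$, and \eqref{kernel} is precisely $\IC_\psi(a_1\overline{a_2})$. Corollary \ref{c:change} now gives (1).

\subsubsection*{Step 3. The symbols}

At $x=x^\star$ we have $\psi_{\zeta\zeta}=A_2-A_1$, where $A_1$ is taken at $(y,\eta)$ and $A_2$ at $\Phi(y,\eta)$. By \eqref{real}, $-\Theta^\sr_\psi=\kappa_-(A_1-A_2)$. Therefore
$$
s_{V_2^*V_1}=s_\psi(a_1\overline{a_2})
=i^{\,\kappa_-(A_1-A_2)-\kappa_-(A_1)+\kappa_-(A_2)}\,s_{V_1}\,\overline{s_{V_2}\circ\Phi}.
$$
By \eqref{kashiwara} and \eqref{generating}, the exponent is $k$. This proves (2).

The functions $S_j$ and $\psi$ exist near every point of $\DC(\Phi)$, whatever the amplitudes are. By \eqref{real} and \eqref{branch}, the three terms $\kappa_-(A_1-A_2)$, $\kappa_-(A_1)$, $\kappa_-(A_2)$ of $k$ are branches of $\Theta_\Phi$, $\Theta_{\Phi_1}$, $\Theta_{\Phi_2}\circ\Phi$. So, for any choice of branches along a path, $\Theta_\Phi-\Theta_{\Phi_1}+\Theta_{\Phi_2}\circ\Phi-k$ is locally constant, hence constant. Evaluating it at the starting point $\vt$ gives
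$$
k-\Theta_{\Phi,\vt}=k(\vt)-\Theta_{\Phi_1,\vt}+\Theta_{\Phi_2,\Phi(\vt)}\circ\Phi .
$$
Multiplying (2) by $i^{-\Theta_{\Phi,\vt}}$ and using this identity, we obtain (3). \qed

\begin{thebibliography}{LSV}

\bibitem[CJT]{CJT}
S. Coriasco, K. Johansson and J. Toft,
\emph{Calculus, continuity and global wave-front properties for Fourier integral operators on $\R^d$},
arXiv:1307.6249.

\bibitem[H]{H}
L. H\"ormander,
\emph{The analysis of linear partial differential operators I--IV},
Springer, Berlin, 1983--1985.

\bibitem[JSS]{JSS}
D. Jakobson, Yu. Safarov and A. Strohmaier, with an appendix by Y. Colin de Verdi\`ere,
\emph{The semiclassical theory of discontinuous systems and ray-splitting billiards},
arXiv:1301.6783.

\bibitem[LSV]{LSV}
A. Laptev, Yu. Safarov and D. Vassiliev,
\emph{On global representation of Lagrangian distributions and solutions of hyperbolic equations},
Comm. Pure Appl. Math. \textbf{47} (1994), 1411--1456.

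\bibitem[Sa]{Sa}
Yu. Safarov,
\emph{A symbolic calculus for Fourier integral operators},
arXiv:1308.4073.

\bibitem[SV]{SV}
Yu. Safarov and D. Vassiliev,
\emph{The asymptotic distribution of eigenvalues of partial differential operators},
Amer. Math. Soc., Providence, RI, 1997.

\end{thebibliography}

\end{document}
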